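\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{alg}{Algorithm}

\newcommand{\st}{:\;}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\dist}[2]{\operatorname{dist}\!\left(#1,#2\right)}
\newcommand{\BF}[2]{\operatorname{B}_{#1}\!\left(#2\right)}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\title{Homotopy types of suns and weakly convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

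\begin{abstract}
We show that every connected finite complex is homotopy equivalent to a compact sun in a finite-dimensional normed space. In particular, such a sun need not be simply connected. We also find exactly how much smoothness of the norm rules out holes of a given dimension. If the slope at zero of the modulus of smoothness of a finite-dimensional space is at most $\frac{k+2}{2k+2}$, then every sun is $k$-connected, and there are no other restrictions on the finite complexes that occur. With strict inequality, $k$-connectedness holds in all Banach spaces, and it has a local version for weakly convex sets. The limiting value $\frac12$ is also the threshold for the existence of rectifiable curves in compact suns.
\end{abstract}
\maketitle

\section{Introduction}

One of the oldest ways to weaken convexity is to support a set by balls instead of half-spaces. Let $A$ be a nonempty closed subset of a Banach space and let $R\in(0,\infty]$. We call $A$ an \emph{$R$-sun} if every point $x$ with $0<\dist{x}{A}<R$ has a nearest point $y\in A$ that remains nearest along the ray from $y$ through $x$, up to distance $R$ from $y$. For $R=\infty$ these are the \emph{suns} of approximation theory, which go back to Efimov and Stechkin \cite{ES58}; see the survey \cite{AT16}. For finite $R$ the class contains all proximally smooth sets \cite{CSW95} with constant $R$ in uniformly convex and uniformly smooth spaces \cite{BI09}.

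A basic question is what this exterior condition says about the set itself. In a Hilbert space, close points of a proximally smooth set are joined by a unique shortest curve (see \cite{ILI23}). Ivanov and Lopushanski \cite{IL20} constructed rectifiable curves in proximally smooth subsets of uniformly convex spaces with modulus of smoothness of power type. In these settings the metric projection is a continuous retraction of a neighborhood onto the set. For a general norm it may be multivalued, and even connectedness is a real issue. Koshcheev proved that suns are connected in finite-dimensional spaces \cite{Kos75} and in uniformly non-square spaces \cite{Kos76}, and he found a disconnected sun in an infinite-dimensional space \cite{Kos79}. Following the work of Berens and Hetzelt \cite{BH84} on $\ell_\infty^n$, Brown \cite{Bro87,Bro88} obtained the following.

\begin{prp}\label{prp:brown}
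Let $A$ be a sun in a finite-dimensional normed space $X$.
\begin{enumerate}
\item The set $A$ is path-connected.
\item If $X$ is two-dimensional or belongs to Brown's class of $(BM)$-spaces, then $A$ is $k$-connected for every $k$.
\end{enumerate}
\end{prp}

As far as we know, it has remained open whether the second assertion holds in every finite-dimensional space, even for $k=1$. Alimov \cite{Ali20} confirmed it for the narrower class of strict suns in dimension three. Tsar'kov \cite{Tsa22} constructed a sun in a four-dimensional space whose intersection with a ball is disconnected. That result concerns the position of a sun relative to balls, rather than the topology of the sun itself. Our first theorem answers the question in the negative.

\begin{thm}\label{thm:universal}
Every connected finite simplicial complex is homotopy equivalent to a compact sun in a finite-dimensional polyhedral normed space. There is a compact sun homotopy equivalent to a circle in a space of dimension $11$, and a sun that is not locally contractible in a space of dimension $12$.
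\end{thm}

The example in dimension $11$ is easy to describe. Split the coordinates of $\ell_\infty^{12}$ into three groups of four. In the hyperplane $\sum x_i=1$, take all points with nonnegative coordinates that vanish on at least one whole group.

In a smooth space every sun is convex, so holes must be caused by corners of the unit ball. We measure the corners by the slope at zero of the modulus of smoothness,
\[
\kappa_X=\lim_{\tau\to0^+}\frac{\varrho_X(\tau)}{\tau}\in[0,1].
\]
The space $X$ is uniformly smooth when $\kappa_X=0$, and uniformly non-square when $\kappa_X<1$. The critical values turn out to be
\[
\kappa_k=\frac{k+2}{2k+2}\quad(k=0,1,2,\dots),\qquad \kappa_\infty=\frac12 .
\]

\begin{thm}\label{thm:connected}
Let $k\in\{0,1,\dots,\infty\}$, and let $X$ be a Banach space such that
\begin{equation}\label{eq:condition}
\kappa_X<\kappa_k,\qquad\text{or}\qquad \dim X<\infty\ \text{ and }\ \kappa_X\le\kappa_k .
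\end{equation}
Then every $R$-sun in $X$ is locally $k$-connected, and every sun in $X$ is $k$-connected. If $k=\infty$, then every sun is a retract of $X$.
\end{thm}

No compactness of the set and no continuity of the metric projection are assumed. Since $\kappa_0=1$, the case $k=0$ recovers the two connectedness theorems for suns due to Koshcheev and the first part of Proposition~\ref{prp:brown}. Every constant $\kappa_k$ is optimal. In fact, we obtain a complete classification.

\begin{thm}\label{thm:classification}
Let $\kappa\in[0,1]$, and let $K$ be a nonempty finite simplicial complex. Then $K$ is homotopy equivalent to a sun in some finite-dimensional normed space $X$ with $\kappa_X\le\kappa$ if and only if $K$ is $k$-connected for every integer $k\ge0$ such that $\kappa\le\kappa_k$.
\end{thm}

For example, all suns in a finite-dimensional space with $\kappa_X\le3/4$ are simply connected, while every finitely presented group is the fundamental group of a sun as soon as a larger value is allowed.

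The same quantity governs the problem of rectifiable curves studied in \cite{IL20}. Put $\omega_X(\tau)=\varrho_X(\tau)/\tau$ for $\tau>0$, and $\omega_X(0)=\kappa_X$.

\begin{thm}\label{thm:length}
Let $A$ be a boundedly compact $R$-sun in a Banach space $X$ with $\kappa_X<1/2$. Let $x_0,x_1\in A$ be so close that
\[
\norm{x_0-x_1}<R\quad\text{and}\quad \alpha:=2\,\omega_X\!\left(\frac{2\norm{x_0-x_1}}{R}\right)<1
\]
(this is no restriction if $R=\infty$). Then $x_0$ and $x_1$ are joined in $A$ by a curve of length at most $\frac{1+\alpha}{1-\alpha}\norm{x_0-x_1}$.

On the other hand, for every $\kappa>1/2$ there are a Banach space $X$ with $\kappa_X\le\kappa$ and a compact arc in $X$ that is both a sun and a Chebyshev set, but contains no nonconstant rectifiable curve.
\end{thm}

Unlike \cite{IL20}, the first part needs neither smoothness nor uniform convexity, but it does use compactness. We do not know whether close points of a finite-dimensional sun are always joined by a rectifiable curve when $\kappa_X\ge1/2$, nor the least dimension of a noncontractible sun.

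Section~\ref{sec:notation} fixes the terminology. In Section~\ref{sec:distance} we derive the inequalities for the distance function on which all positive results rest. Section~\ref{sec:retraction} contains an algorithm that pushes a continuous map into an $R$-sun, and the proof of Theorem~\ref{thm:connected}. Theorem~\ref{thm:length} is proved in Section~\ref{sec:length}, and Theorems~\ref{thm:universal} and~\ref{thm:classification} in Section~\ref{sec:holes}. Three auxiliary claims are postponed to Section~\ref{sec:technical}.

\section{Terminology and basic properties}\label{sec:notation}

\subsection{Modulus of smoothness}
All spaces are real. We write $\iprod{p}{x}$ for the pairing of $p\in X^*$ and $x\in X$, $\BF{r}{c}$ for the closed ball of radius $r$ about $c$, and $[n]=\{1,\dots,n\}$. The \emph{modulus of smoothness}
\[
\varrho_X(\tau)=\sup\left\{\frac{\norm{x+\tau y}+\norm{x-\tau y}}2-1\st \norm x=\norm y=1\right\}
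\]
is convex and vanishes at zero, so $\omega_X$ is nondecreasing. The next two lemmas express the standard duality between $\kappa_X$ and the size of the flat parts of the dual sphere.

\begin{lem}\label{lem:functionals}
Let $v$ be a unit vector, and let $p,q$ be unit functionals with $\iprod pv\ge1-\beta$ and $\iprod qv\ge1-\beta$. Then $\norm{p-q}\le2\omega_X(\tau)+2\beta/\tau$ for all $\tau>0$.
\end{lem}
\begin{proof}
For every unit vector $y$,
\[
2-2\beta+\tau\iprod{p-q}{y}\le\iprod{p}{v+\tau y}+\iprod{q}{v-\tau y}\le2+2\varrho_X(\tau).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:segments}
If $X$ is finite-dimensional and every segment in the unit sphere of $X^*$ has length at most $D$, then $\kappa_X\le D/2$.
\end{lem}
\begin{proof}
Let $\tau_n\to0^+$, let $x_n,y_n$ attain the supremum defining $\varrho_X(\tau_n)$, and let the unit functionals $p_n,q_n$ attain their norms on $x_n+\tau_ny_n$ and $x_n-\tau_ny_n$. Then $2\varrho_X(\tau_n)\le\tau_n\norm{p_n-q_n}$ and $\iprod{p_n+q_n}{x_n}\to2$. A limit point $(p,q)$ of $(p_n,q_n)$ satisfies $\norm{p+q}=2$ and $\norm{p-q}\ge2\kappa_X$.
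\end{proof}

\subsection{Weakly convex sets and suns}
Given a nonempty closed set $A\subset X$, we write $d(x)=\dist xA$.

\begin{dfn}
Let $R\in(0,\infty]$ and $0<d(x)<R$. A unit vector $v$ is a \emph{solar direction} at $x$ if
\[
d(x+tv)=d(x)+t\quad\text{whenever}\quad -d(x)\le t<R-d(x).
\]
The set $A$ is an \emph{$R$-sun} if there is a solar direction at every such $x$. A \emph{sun} is an $\infty$-sun.
\end{dfn}

Note that $x-d(x)v$ is then a point of $A$ nearest to $x$. Other nearest points need not give solar directions. A set is \emph{Chebyshev} if every point of $X$ has exactly one nearest point in it, and \emph{boundedly compact} if its intersections with closed balls are compact.

\subsection{Topological notions}
A nonempty metric space $A$ is \emph{$k$-connected} if every continuous map $S^j\to A$ with $0\le j\le k$ extends to the ball bounded by $S^j$. It is \emph{locally $k$-connected} if every neighborhood $U$ of a point contains a neighborhood $U'$ of that point such that all these maps into $U'$ extend within $U$. We identify simplicial complexes with their geometric realizations and refer to \cite{Hat02} for basic homotopy theory. We use two further classical facts.

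First, every open cover of a metric space of covering dimension at most $k+1$ admits a subordinate locally finite partition of unity in which at most $k+2$ functions are nonzero at any point. Passing to a subspace does not increase the dimension \cite[Chapter 7]{Eng89}.

Second, the union of closed convex sets $W_1,\dots,W_n$ in a finite-dimensional space is homotopy equivalent to their \emph{nerve}, that is, the complex of all $\sigma\subset[n]$ with $\bigcap_{j\in\sigma}W_j\ne\emptyset$ (see \cite{BKRR23}).

\section{Distance to an $R$-sun}\label{sec:distance}

In this section $A$ is an $R$-sun in a Banach space $X$. We begin by comparing the solar directions at two points.

\begin{lem}\label{lem:two_points}
Let $v$ and $w$ be solar directions at $a$ and $b$, respectively. Let $0<s\le d(a)$ and $d(b)+s<R$. Then there is a unit functional $p$ such that
\[
d(b)-d(a)\le\iprod{p}{b-a}\quad\text{and}\quad
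\min\{\iprod pv,\iprod pw\}\ge1-\frac{2\norm{b-a}}{s}.
\]
\end{lem}
\begin{proof}
Since $a-d(a)v\in A$, the vector $(b+sw)-(a-d(a)v)$ has norm at least $d(b+sw)=d(b)+s$. For a unit functional $p$ attaining its norm on this vector, we get
\[
d(a)\bigl(1-\iprod pv\bigr)+s\bigl(1-\iprod pw\bigr)\le\iprod p{b-a}-\bigl(d(b)-d(a)\bigr).
\]
Both terms on the left are nonnegative, and the right-hand side is at most $2\norm{b-a}$.
\end{proof}

The next lemma is our substitute for the differentiability of the distance function.

\begin{lem}\label{lem:cluster}
For $\theta\in(0,1/2]$ and $\delta>0$ there is $t\in(0,\theta/3)$, depending only on $X$, $\theta$ and $\delta$, with the following property. Let $r=d(x)>0$ and $(1+2\theta)r\le R$. Then $0<d<R$ on $\BF{3tr}{x}$. Moreover, if $v$ and $w$ are solar directions at points $a$ and $b$ of this ball, then some unit functional $p$ satisfies
\begin{enumerate}
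\item $d(b)-d(a)\le\iprod p{b-a}$;
\item $\iprod pv\ge1-\delta$ and $\iprod pw\ge1-\delta$;
\item $\iprod pu\ge1-2\kappa_X-\delta$ for every solar direction $u$ at every point of the ball.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $\tau>0$ with $2\omega_X(\tau)\le2\kappa_X+\delta/2$. Then choose $t\in(0,\theta/3)$ so that $\beta=12t/\theta$ satisfies $\beta(1+2/\tau)\le\delta/2$. On the ball we have $\theta r<d<(1+\theta)r$, so Lemma~\ref{lem:two_points} applies to any two of its points with $s=\theta r$. It gives a functional $p$ satisfying (1) and $\iprod pv,\iprod pw\ge1-\beta$, whence (2).

Given $u$, the same lemma provides a unit functional $q$ with $\iprod qv,\iprod qu\ge1-\beta$. By Lemma~\ref{lem:functionals},
\[
\iprod pu\ge1-\beta-\norm{p-q}\ge1-\beta-2\omega_X(\tau)-\frac{2\beta}\tau\ge1-2\kappa_X-\delta.\qedhere
\]
\end{proof}

We also need a version of \cite[Lemma 3.1]{IL20} with a smaller constant.

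\begin{lem}\label{lem:chord}
Let $x_0,x_1\in A$, $\ell=\norm{x_0-x_1}<R$ and $0<\la\le1/2$. Then
\[
d\bigl(x_0+\la(x_1-x_0)\bigr)\le2\la\ell\,\omega_X(2\ell/R).
\]
\end{lem}
\begin{proof}
Put $x=x_0+\la(x_1-x_0)$ and $r=d(x)<R/2$. We may assume that $r>0$. Let $v$ be a solar direction at $x$, and let $s\le R/2$ be a positive real number. The convex function $\psi(\mu)=\norm{sv+\mu(x_1-x_0)}-s$ vanishes at zero. Both $x_0$ and $x_1$ are at distance at least $r+s$ from $x+sv$, that is, $\psi(\la)\ge r$ and $\psi(\la-1)\ge r$. By convexity, $\psi(1)\ge r/\la$ and $\psi(-1)\ge0$. Hence
\[
r/\la\le\psi(1)+\psi(-1)\le2s\varrho_X(\ell/s)=2\ell\,\omega_X(\ell/s).
\]
It remains to let $s\to R/2$.
\end{proof}

\section{Construction of a retraction}\label{sec:retraction}

Theorem~\ref{thm:connected} will follow from a quantitative statement.

\begin{thm}\label{thm:push}
Let $X$ and $k$ satisfy \eqref{eq:condition}, and let $\theta\in(0,1/2]$. There is $C=C(X,k,\theta)$ such that the following holds. Let $A\subset X$ be an $R$-sun, let $P$ be a metric space of covering dimension at most $k+1$ (an arbitrary one if $k=\infty$), and let $f\colon P\to X$ be continuous with $(1+2\theta)\,d\circ f\le R$. Then there is a continuous map $g\colon P\to A$ such that
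\[
\norm{g(z)-f(z)}\le C\,d(f(z))\quad\text{for all } z\in P .
\]
\end{thm}

\subsection{Choice of parameters}
Suppose first that $k=\infty$, $\dim X=n<\infty$ and $\kappa_X=1/2$. Then $\kappa_X<\kappa_n$. It suffices to apply the case $k=n$ to the identity map of $\{x\st(1+2\theta)d(x)\le R\}$ and compose the result with $f$. So we exclude this case. Put
\[
m=k+2,\qquad D=2\kappa_X,\qquad c=1-D\left(1-\frac1m\right),
\]
where $1/\infty=0$. Condition \eqref{eq:condition} leaves two possibilities.
\begin{enumerate}
\item \emph{The subcritical case:} $c>0$. We set $N=1$, $\e=1/2$ and $\delta=c/2$.
\item \emph{The critical case:} $c=0$, and both $m$ and $\dim X$ are finite. We set $\e=\frac1{5m}$ and choose $N$ so that among any $N$ unit vectors of $X$ there are two at distance at most $\e$. Then we set $\delta=\frac{\e^N}{4N}$.
\end{enumerate}
In both cases we take $t$ from Lemma~\ref{lem:cluster} and put $\eta=\delta t/4$.

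\subsection{Algorithm for pushing a map towards the set}
Solar directions cannot in general be chosen continuously, so we move against their averages.

\begin{alg}\label{alg}
Let $f$ be as in Theorem~\ref{thm:push}. Put $r(z)=d(f(z))$, $P_0=\{z\st r(z)>0\}$ and $f_0=f$. For $j=0,\dots,N-1$ do the following.
\begin{enumerate}
\item Cover $P_0$ by the open sets
\[
U_\zeta=\{z\in P_0\st\norm{f_j(z)-f_j(\zeta)}<\eta\, r(z)\},\qquad\zeta\in P_0 .
\]
\item Take a locally finite partition of unity $\{\la_i\}$ on $P_0$ such that each $\la_i$ vanishes outside some $U_{\zeta_i}$ and at most $m$ functions are nonzero at any point.
\item Choose a solar direction $v_i$ at $f_j(\zeta_i)$. Set $f_{j+1}=f$ outside $P_0$, and
\[
f_{j+1}(z)=f_j(z)-t\e^jr(z)\sum_i\la_i(z)v_i\quad\text{for } z\in P_0 .
\]
\end{enumerate}
The output is $f_N$.
\end{alg}

At every stage,
\begin{equation}\label{eq:displacement}
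\norm{f_j(z)-f(z)}\le2t\,r(z).
\end{equation}
By Lemma~\ref{lem:cluster}, this ensures that the solar directions in step (3) exist. It also shows that $f_j$, which is clearly continuous on the open set $P_0$, is continuous at the points outside $P_0$.

\subsection{Decrease of the distance}

\begin{lem}\label{lem:decrease}
The output of Algorithm~\ref{alg} satisfies $d\circ f_N\le(1-\delta t/2)\,d\circ f$.
\end{lem}
\begin{proof}
Fix $z\in P_0$ and write $r=r(z)$, $x_j=f_j(z)$. Then
\[
x_{j+1}=x_j-t\e^jr\,u_j,\qquad u_j=\sum_i\la_{j,i}v_{j,i},
\]
where $u_j$ is a convex combination of at most $m$ vectors, and $v_{j,i}$ is a solar direction at a point $y_{j,i}$ with $\norm{y_{j,i}-x_j}<\eta r$. We number the terms so that $\la_{j,1}\ge\la_{j,2}\ge\cdots$. If there is only one term, we repeat it with weight zero. Thus
\[
\la_{j,1}\ge\frac1m,\qquad\la_{j,1}+\la_{j,2}\ge\frac2m .
\]
All the points $x_j$ and $y_{j,i}$ lie in $\BF{3tr}{x_0}$.

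Apply Lemma~\ref{lem:cluster} with $a=y_{j,1}$, $v=v_{j,1}$ and $b=x_{j+1}$. The resulting functional satisfies
$\iprod p{u_j}\ge1-\delta-D(1-\la_{j,1})\ge c-\delta$. Replacing $y_{j,1}$ by $x_j$ in assertion (1) of that lemma costs at most $2\eta r$, so
\begin{equation}\label{eq:one_step}
d(x_{j+1})-d(x_j)\le\frac{\delta tr}2-t\e^jr(c-\delta).
\end{equation}
In the subcritical case $N=1$ and $c-\delta=\delta$, and we are done.

In the critical case, \eqref{eq:one_step} only says that a step increases the distance by at most $2\delta tr$. The gain comes from a repetition of directions. By the choice of $N$, there are $0\le j<l\le N-1$ with $\norm{v_{j,1}-v_{l,1}}\le\e$. Apply Lemma~\ref{lem:cluster} with
\[
a=y_{j,2},\quad v=v_{j,2},\qquad b=y_{l,1},\quad w=v_{l,1}.
\]
The new functional $p$ almost attains its norm on two of the vectors forming $u_j$, namely $\iprod p{v_{j,2}}\ge1-\delta$ and $\iprod p{v_{j,1}}\ge1-\delta-\e$. Since $D=\frac m{m-1}$ and $\delta\le\e$,
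\[
\iprod p{u_j}\ge1-\delta-\e-D\left(1-\frac2m\right)=\frac1{m-1}-\delta-\e\ge3\e .
\]
The steps after the $j$-th one have total length at most $2t\e^{j+1}r$. Therefore
\[
d(x_l)-d(x_j)\le4\eta r+\iprod p{x_l-x_j}\le\delta tr-t\e^{j+1}r\le\delta tr-t\e^Nr .
\]
Using \eqref{eq:one_step} for the remaining steps, of which there are at most $N-1$, we obtain
\[
d(x_N)-r\le2N\delta tr-t\e^Nr=-\frac{t\e^Nr}2\le-\frac{\delta tr}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:push}]
Let $g_0=f$, and let $g_{n+1}$ be the output of Algorithm~\ref{alg} applied to $g_n$. By Lemma~\ref{lem:decrease} and \eqref{eq:displacement},
\[
d\circ g_n\le\left(1-\frac{\delta t}2\right)^nd\circ f,\qquad
\norm{g_{n+1}-g_n}\le2t\left(1-\frac{\delta t}2\right)^nd\circ f
\]
pointwise. Hence $g_n$ converges locally uniformly to a continuous map $g\colon P\to A$, and the required estimate holds with $C=4/\delta$.
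\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Let $a\in A$, $0<s\le R/2$ and $j\le k$. A continuous map $S^j\to A\cap\BF sa$ extends to a map $f$ from the $(j+1)$-dimensional ball into the convex set $\BF sa$. Theorem~\ref{thm:push} with $\theta=1/2$ turns $f$ into a map into $A\cap\BF{(1+C)s}{a}$ with the same boundary values. This proves local $k$-connectedness. If $R=\infty$, then $s$ is arbitrary, and $A$ is $k$-connected. If also $k=\infty$, we obtain a retraction by applying Theorem~\ref{thm:push} to the identity map of $X$.
\end{proof}

\section{Bound on length}\label{sec:length}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:length}]
Put $\ell=\norm{x_0-x_1}$ and fix $\la\in(0,1/2]$. Let $y_0=x_0$, and let $y_{i+1}$ be a point of $A$ nearest to $y_i+\la(x_1-y_i)$. By Lemma~\ref{lem:chord} and induction, the distances $\ell_i=\norm{x_1-y_i}$ satisfy
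\[
\ell_{i+1}\le\bigl(1-(1-\alpha)\la\bigr)\ell_i\quad\text{and}\quad\norm{y_{i+1}-y_i}\le(1+\alpha)\la\ell_i .
\]
So the infinite polygonal line $y_0y_1\dots$, completed by its limit $x_1$, has length at most $\frac{1+\alpha}{1-\alpha}\ell$ and stays within $2\la\ell$ of $A$. For every $\la$ it lies in the closed convex hull of $A\cap\BF\ell{x_1}$, which is compact. Parametrize these lines with constant speed and let $\la\to0$. The Arzel\`a--Ascoli theorem and the lower semicontinuity of length give the required curve.
\end{proof}

\begin{cor}
If $\kappa_X<1/2$ and $A\subset X$ is a boundedly compact $R$-sun, then any $x_0,x_1\in A$ with $\norm{x_0-x_1}<2R$ are joined by a rectifiable curve in $A$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:push}, applied to the segment with a small $\theta$, gives a path in $A$ from $x_0$ to $x_1$. Subdivide it finely and join consecutive points by the curves just constructed.
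\end{proof}

For the second part we use a renorming of the kind introduced by Bynum \cite{Byn72}. Let $1<p<\infty$, and let $X_p$ be $L_p[0,1]$ with the equivalent norm
$\norm x=\max\{\norm{x^+}_p,\norm{x^-}_p\}$, where $x^\pm=\max\{\pm x,0\}$. The following computation is carried out in Section~\ref{sec:technical}.

\begin{claim}\label{claim:bynum}
$\kappa_{X_p}\le2^{-1/p}$.
\end{claim}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:length}]
Choose $p>1$ with $2^{-1/p}\le\kappa$. Let $A\subset X_p$ be the arc
\[
\gamma(t)=t\,\mathbf 1_{[0,1]}+\mathbf 1_{[0,t]},\qquad t\in[0,1].
\]
Since $\norm{\gamma(t)-\gamma(s)}\ge|t-s|^{1/p}$, every nondegenerate subarc has infinite length.

Let $x\notin A$, and put $a(t)=\norm{(x-\gamma(t))^+}_p$ and $b(t)=\norm{(x-\gamma(t))^-}_p$. By continuity, there is $t\in[0,1]$ such that
\begin{equation}\label{eq:balance}
\bigl(a(t)\ge b(t)\ \text{ or }\ t=0\bigr)\quad\text{and}\quad\bigl(b(t)\ge a(t)\ \text{ or }\ t=1\bigr).
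\end{equation}
If $s>t$, then $b(t)=\norm{x-\gamma(t)}>0$ and $\gamma(s)>\gamma(t)$ everywhere. Hence $\norm{x-\gamma(s)}\ge b(s)>b(t)$. The case $s<t$ is symmetric. Thus \eqref{eq:balance} implies that $\gamma(t)$ is the only point of $A$ nearest to $x$. Moving $x$ along the open ray from $\gamma(t)$ multiplies $a(t)$ and $b(t)$ by the same positive factor, and so preserves \eqref{eq:balance}. Therefore $A$ is a Chebyshev set and a sun.
\end{proof}

\section{Construction of suns with holes}\label{sec:holes}

Our suns will be finite unions of convex polyhedra with a prescribed nerve. The construction needs a nerve without small non-faces. It is supplied by the following statement, proved in Section~\ref{sec:technical}.

\begin{claim}\label{claim:neighborly}
Let $k\ge0$ be an integer. Every $k$-connected finite simplicial complex is homotopy equivalent to a finite simplicial complex in which every set of at most $k+2$ vertices is a face.
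\end{claim}

\subsection{The space and the directions}
Let $K$ be a complex with vertex set $[n]$ in which every non-face has at least $k+3$ elements. If $K$ is a simplex, then it is homotopy equivalent to a point, which is a sun in any space. So assume that $[n]\notin K$. Fix an integer $L\ge4$ and consider the index set
\[
I=\{(F,j,l)\st F\subset[n],\ F\notin K,\ j\in F,\ l\in[L]\}.
\]
We partition $I$ in two ways. The \emph{block} $I_F$ consists of the indices with first entry $F$, and the \emph{tribe} $T_j$ consists of those with second entry $j$. All tribes are nonempty. For $\sigma\subset[n]$,
\begin{equation}\label{eq:nerve}
\sigma\in K\quad\Longleftrightarrow\quad\bigcup_{j\in\sigma}T_j\ \text{ contains no whole block}.
\end{equation}
Define a subspace of $\R^I$ and a function on $\R^I$ by
\[
E=\Bigl\{x\in\R^I\st\sum_{i\in I_F}x_i=0\ \text{ for every block}\Bigr\},\qquad
\varphi(x)=\min_{j\in[n]}\ \max_{i\in T_j}x_i .
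\]
The function $\varphi$ is a real-valued version of the tribes function of Ben-Or and Linial \cite{BL85}. It is $1$-Lipschitz for $\norm\cdot_\infty$, and its value at any point is witnessed by few coordinates.

Call $S\subset I$ a \emph{certificate} if it consists of one whole tribe $T_j$ and one index from every other tribe. It is a \emph{certificate for $x$} if $j$ attains the minimum in $\varphi(x)$ and each of the other indices attains the maximum of $x$ over its tribe. Every $x$ has a certificate. For any certificate $S$ and any block,
\[
|I_F\cap S|\le L+|F|-1\quad\text{and}\quad|I_F\setminus S|\ge(L-1)(|F|-1).
\]
Since $|F|-1\ge k+2$, it follows that
\begin{equation}\label{eq:beta}
\frac{|I_F\cap S|}{|I_F\setminus S|}\le\beta:=\frac{L+k+2}{(L-1)(k+2)}\le1 .
\end{equation}
Let $v^S$ be the vector equal to $1$ on $S$ and to $-|I_F\cap S|/|I_F\setminus S|$ on each $I_F\setminus S$. Then $v^S\in E$ and $\norm{v^S}_\infty=1$. If $S$ is a certificate for $x$, then
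\begin{equation}\label{eq:line}
\varphi(x+tv^S)=\varphi(x)+t\quad\text{for all }t\in\R .
\end{equation}
Indeed, the maximum of $x+tv^S$ over $T_j$ equals $\varphi(x)+t$, and its maximum over any other tribe is at least this large.

\subsection{Compact suns}
Let $\widetilde E$ be the translate of $E$ on which all block sums equal $1$. Consider the following product of simplices and its faces:
\[
\Pi=\{x\in\widetilde E\st x_i\ge0\ \text{ for all } i\},\qquad W_j=\{x\in\Pi\st x_i=0\ \text{ for all } i\in T_j\}.
\]

\begin{lem}\label{lem:compact}
The set $A=W_1\cup\dots\cup W_n$ is homotopy equivalent to $K$. After a translation, it is a sun in $(E,\norm\cdot_\infty)$.
\end{lem}
\begin{proof}
By \eqref{eq:nerve}, the nerve of the sets $W_j$ is $K$. Since $A\subset\Pi$ and $\varphi=0$ on $A$,
\begin{equation}\label{eq:lower}
d(x)\ge\max\{\varphi(x),\dist x\Pi\}\quad\text{for all }x\in\widetilde E .
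\end{equation}
Fix $x\in\widetilde E\setminus A$, and denote the right-hand side by $r$; it is positive. Let $S\supset T_j$ be a certificate for $x$. Define $y',y''\in\R^I$ by
\[
y'_i=\max\{x_i-r,0\},\qquad
y''_i=\begin{cases}y'_i,&i\in S,\\ x_i+r,&i\notin S.\end{cases}
\]
There is $\pi\in\Pi$ with $\norm{x-\pi}_\infty\le r$. In particular, $x_i\ge-r$ for all $i$. So $y'$ and $y''$ are nonnegative and lie within distance $r$ of $x$. Both vanish on $T_j$, where $x_i\le\varphi(x)\le r$. We have $y'\le\pi$ coordinatewise, so all block sums of $y'$ are at most $1$. By \eqref{eq:beta},
\[
\sum_{i\in I_F}y''_i\ge1-r|I_F\cap S|+r|I_F\setminus S|\ge1 .
\]
Taking a suitable convex combination of $y'$ and $y''$ in each block, we obtain $y\in W_j$ with $\norm{x-y}_\infty\le r$ and $y=y'$ on $S$. Thus $d(x)=r$, and $y$ is a nearest point.

To see that $v=(x-y)/r$ is a solar direction, it suffices to check that $d(x+tv)\ge r+t$ for $t\ge0$. If $r=\dist x\Pi$, then $y$ is a nearest point of the convex set $\Pi$, whence $\dist{x+tv}{\Pi}=r+t$. Otherwise $r=\varphi(x)$, and every tribe contains an index $i\in S$ with $x_i\ge r$. For such an index $v_i=1$, so $\varphi(x+tv)\ge r+t$. In both cases \eqref{eq:lower} completes the proof.
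\end{proof}

The remaining examples rely on a simple criterion.

\begin{lem}\label{lem:sublevel}
Let $\Phi\colon X\to\R$ be $1$-Lipschitz. Suppose that for every $x$ there is a unit vector $v$ with $\Phi(x+tv)=\Phi(x)+t$ for all $t\in\R$. Then $\{\Phi\le0\}$ is a sun.
\end{lem}
\begin{proof}
We have $d\ge\Phi$. If $\Phi(x)>0$, then $x-\Phi(x)v$ belongs to the set, so $d(x+tv)=\Phi(x)+t$ for all $t\ge-\Phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The first assertion follows from Claim~\ref{claim:neighborly} with $k=0$ and Lemma~\ref{lem:compact}. If $K$ is the boundary of a triangle and $L=4$, then there is a single block of $12$ indices, and $\dim E=11$.

Keep this $E$, and equip $E\times\R$ with the norm $\norm x_\infty+|s|$. Let $g(s)$ be the distance from $s$ to $\{0,1,\frac12,\frac13,\dots\}$. By \eqref{eq:line} and Lemma~\ref{lem:sublevel},
\[
A=\{(x,s)\in E\times\R\st\varphi(x)+g(s)\le0\}
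\]
is a sun. Averaging the coordinates within each tribe does not increase $\varphi$. Hence it retracts $A$ onto its three-dimensional section
\[
A'=\{(a_1,a_2,a_3,s)\st a_1+a_2+a_3=0,\ \min\{a_1,a_2,a_3\}\le-g(s)\}.
\]
Over each interval $\frac1{l+1}<s<\frac1l$, the complement of $A'$ in this three-dimensional space is an open bipyramid. Its boundary is a sphere that cannot be contracted in $A'$, and therefore cannot be contracted in $A$. These spheres converge to the origin as $l\to\infty$, so $A$ is not locally contractible.
\end{proof}

\subsection{Suns near the critical values}
To prove Theorem~\ref{thm:classification}, we remove all corners of the unit ball that the construction does not use. This is done in Section~\ref{sec:technical}, with the following outcome.

\begin{claim}\label{claim:rounding}
Let $\beta<1$ and $\eta\in(0,1)$. There is a norm $\norm\cdot\ge\norm\cdot_\infty$ on $E$ in which all $v^S$ are unit vectors, and for which $X=(E,\norm\cdot)$ satisfies
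$\kappa_X\le\frac{1+\beta}2+\eta$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Necessity is contained in Theorem~\ref{thm:connected}. We prove sufficiency. If $\kappa\le1/2$, then $K$ is contractible, and we take a point in a Euclidean space. Otherwise $\kappa_{k+1}<\kappa\le\kappa_k$ for some integer $k\ge0$, and $K$ is $k$-connected. By Claim~\ref{claim:neighborly}, we may assume that the construction above applies to $K$ and $k$. As $L\to\infty$,
\[
\frac{1+\beta}2\to\frac12\left(1+\frac1{k+2}\right)=\kappa_{k+1}.
\]
So for large $L$ and small $\eta$, Claim~\ref{claim:rounding} gives a space $X$ with $\kappa_X\le\kappa$. The function $\varphi$ is $1$-Lipschitz on $X$. By \eqref{eq:line} and Lemma~\ref{lem:sublevel},
\[
\{x\in E\st\varphi(x)\le-1\}=\bigcup_{j=1}^n\{x\in E\st x_i\le-1\ \text{ for all } i\in T_j\}
\]
is a sun in $X$. By \eqref{eq:nerve}, the nerve of the convex sets on the right is $K$.
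\end{proof}

\section{Proofs of technical results}\label{sec:technical}

\begin{proof}[Proof of Claim~\ref{claim:bynum}]
Put $\nu(x)=\norm{x^+}_p$, so that $\norm x=\max\{\nu(x),\nu(-x)\}$ and $\nu$ is $1$-Lipschitz on $X_p$. Let $\frac1p+\frac1q=1$. Where $\nu>0$, the derivative $\nu'(x)=(x^+/\nu(x))^{p-1}$ is a nonnegative unit vector of $L_q$. It is uniformly continuous on bounded subsets of $\{\nu\ge1/4\}$.

Let $\norm x=\norm y=1$ and $0<\tau<1/4$. Choose signs $s_1,s_2$ with $\norm{x+\tau y}=\nu(s_1(x+\tau y))$ and $\norm{x-\tau y}=\nu(s_2(x-\tau y))$. Then $1/2\le\nu(s_ix)\le1$, and
\[
\norm{x+\tau y}+\norm{x-\tau y}\le2+\tau\iprod{s_1\nu'(s_1x)-s_2\nu'(s_2x)}{y}+o(\tau)
\]
uniformly in $x$ and $y$. If $s_1=s_2$, the linear term vanishes. Otherwise the functional in it is $\pm h$, where $h=\nu'(x)+\nu'(-x)$. The two summands have disjoint supports, so $\norm h_q=2^{1/q}$. Since $h\ge0$,
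\[
|\iprod hy|\le\max\{\iprod h{y^+},\iprod h{y^-}\}\le2^{1/q}.
\]
Thus $\kappa_{X_p}\le2^{1/q-1}=2^{-1/p}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:rounding}]
Let $Q$ be the unit ball of $(E,\norm\cdot_\infty)$, let $\mu$ be the normalized Lebesgue measure on $Q$, and let $V\subset Q$ be the set of all vectors $\pm v^S$. Denote the support functions of $V$ and $Q$ by $h_V$ and $h_Q$. The formula
\[
\norm\xi_*=(1-\eta)h_V(\xi)+\eta\int_Q\max\{h_V(\xi),\iprod\xi w\}\,d\mu(w)
\]
defines a norm on $E^*$ with $h_V\le\norm\cdot_*\le h_Q$. The unit ball of the dual norm $\norm\cdot$ on $E$ therefore contains $V$ and is contained in $Q$. So $\norm\cdot\ge\norm\cdot_\infty$ and $\norm{v^S}=1$. By Lemma~\ref{lem:segments}, it remains to show that $\norm{p-q}_*\le1+\beta+2\eta$ for every nondegenerate segment $[p,q]$ in the unit sphere of $\norm\cdot_*$.

The functionals $p$ and $q$ are linearly independent. The norm $\norm\cdot_*$ is an average of convex functions and is constant on $[p,q]$. Hence $h_V$ is affine on $[p,q]$, and so is $\max\{h_V,\iprod\cdot w\}$ for almost every $w\in Q$. By continuity, the latter holds for every $w\in Q$.

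Suppose that $h_V(\xi)<h_Q(\xi)$ at an interior point $\xi$ of the segment. Since $h_V(\xi)\ge0$, the hyperplane $H=\{w\st\iprod\xi w=h_V(\xi)\}$ meets the interior of $Q$. For $w\in H\cap Q$, the function $\iprod\cdot w-h_V$ is affine on $[p,q]$, vanishes at $\xi$, and has an affine positive part. So it vanishes identically. In particular, $p$ is constant on $H\cap Q$, and hence proportional to $\xi$. This is impossible. Therefore $h_V=\norm\cdot_*=h_Q=1$ on $[p,q]$.

Take a vector of $V$ on which $(p+q)/2$ equals $1$. Changing the signs of both $p$ and $q$ if necessary, we get $\iprod p{v^S}=\iprod q{v^S}=1$ for some $S$. Since $h_Q(p)=1$, the Hahn--Banach theorem gives $\iprod px=\sum a_ix_i$ on $E$ with $\sum|a_i|=1$. All coordinates of $v^S$ lie in $[-\beta,1]$ and $\beta<1$, so all $a_i$ are nonnegative. Thus $p$ is a convex combination of coordinate functionals, and the same holds for $q$. Any two coordinates of a vector of $V$ differ by at most $1+\beta$. Hence $h_V(p-q)\le1+\beta$, and
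\[
\norm{p-q}_*\le(1-\eta)h_V(p-q)+\eta\,h_Q(p-q)\le1+\beta+2\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:neighborly}]
All complexes below are finite. Given an ordering $w_1,\dots,w_n$ of the vertices of a complex $K$, the \emph{lower link} of $w_i$ is
\[
\Lambda_i=\{\sigma\subset\{w_1,\dots,w_{i-1}\}\st\sigma\cup\{w_i\}\in K\}.
\]
Call a complex \emph{$0$-good} if it has at least one vertex. For $m\ge1$, call it \emph{$m$-good} if it is $0$-good and has an ordering in which all $\Lambda_i$ with $i\ge2$ are $(m-1)$-good. By induction, an $m$-good complex is $(m-1)$-good. A cone, including a single vertex, is $m$-good for every $m$: if the apex comes first, then all lower links are cones. The claim follows from Steps 1 and 4 below with $m=k+1$.

\smallskip
\emph{Step 1. Let $K$ be $m$-good, and let $V$ be a finite set containing its vertices. There is a complex $K'\supset K$ with vertex set $V$ such that all sets of at most $m+1$ vertices are faces of $K'$, all faces in $K'\setminus K$ have at most $m+2$ vertices, and the inclusion $K\subset K'$ is a homotopy equivalence.}

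Join each missing vertex to $w_1$ by an edge, and put these vertices at the end of the ordering. This settles the case $m=0$, and in general allows us to assume that $V$ is the vertex set of $K$.

Let $m\ge1$, and let $K_i$ be the subcomplex induced on $w_1,\dots,w_i$. We construct the required $K_i'\supset K_i$ successively, starting with $K_1'=K_1$. The induction hypothesis for $m-1$, applied to $\Lambda_i$ and the set $\{w_1,\dots,w_{i-1}\}$, gives a complex $\Lambda_i'$. Its new faces have at most $m+1$ vertices, so $\Lambda_i'\subset K_{i-1}'$. We have $K_i=K_{i-1}\cup(w_i*\Lambda_i)$, where $*$ denotes the join, and we put
\[
K_i'=K_{i-1}'\cup(w_i*\Lambda_i').
\]
The inclusion $K_i\subset K_i'$ is a homotopy equivalence on both pieces and on their intersection. Hence it is a homotopy equivalence. The two conditions on faces are inherited from $K_{i-1}'$ and $\Lambda_i'$.

\smallskip
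\emph{Step 2. The sphere $S^q$ has arbitrarily fine $q$-good triangulations.}

The boundary of a $(q+1)$-simplex is $q$-good by induction: its lower links are simplices, except for the last one, which is the boundary of a $q$-simplex.

Next, subdividing an edge $ab$ at its midpoint $c$ preserves $m$-goodness. Indeed, let $a$ precede $b$, and insert $c$ immediately before $b$. The lower links of the earlier vertices do not change. The lower link of $c$ is a cone with apex $a$. The lower link of $b$ is the old one with $a$ renamed $c$. The lower link of each later vertex is either unchanged or subdivided at $ab$, so induction on $m$ applies.

Finally, subdividing a longest edge, of length $\ell$, creates only edges of length at most $\frac{\sqrt3}2\ell$. Repeating this operation makes the mesh arbitrarily small.

\smallskip
\emph{Step 3. Let $m\ge1$ and $q\ge m-1$. Attaching a $(q+1)$-cell to an $m$-good complex $K$ gives a space homotopy equivalent to an $m$-good complex.}

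By Step 2 and simplicial approximation, we may assume that the attaching map is a simplicial map $f\colon Z\to K$, where $Z$ is a $q$-good sphere with vertices $z_1<\dots<z_n$. Let $M$ be the simplicial mapping cylinder of $f$. It consists of $K$ and all sets $\sigma\cup f(\sigma')$ such that $\sigma\cup\sigma'\in Z$ and $z\le z'$ for all $z\in\sigma$, $z'\in\sigma'$.

List $z_1,\dots,z_n$ after the vertices of $K$. The lower link of $z_i$ in $M$ is a cone with apex $f(z_i)$. So $M$ is $m$-good, and $K\subset M$ is a homotopy equivalence. The inclusion $Z\subset M$ is homotopic to $f$, since replacing $z_n,\dots,z_1$ by their images one at a time gives a sequence of contiguous simplicial maps. Now add a last vertex with link $Z$. The resulting complex has the required homotopy type, and it is $m$-good because $Z$ is $(m-1)$-good.

\smallskip
\emph{Step 4. For $m\ge1$, every $(m-1)$-connected complex $K$ is homotopy equivalent to an $m$-good one.}

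Let $Y$ be the $(m-1)$-skeleton of $K$. It is contractible in $K$, so $K/Y\simeq K\vee\Sigma Y$ \cite[Example 0.14]{Hat02}. The suspension $\Sigma Y$ is $(m-1)$-connected and has dimension at most $m$, so it is homotopy equivalent to a finite wedge of $m$-spheres. Attaching $(m+1)$-cells to $K/Y$ along these spheres recovers the homotopy type of $K$. Thus, up to homotopy, $K$ is obtained from a point by attaching finitely many cells of dimension at least $m$. It remains to apply Step 3 to each of them.
\end{proof}

\end{document}
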